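# Counting area in causal set quantum gravity without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy bounds ask a discrete theory of spacetime for a family of elements whose number is an area. Rideout and Zohren proposed the maximal elements of a domain of dependence, and obtained an area law for a ball in flat spacetime. We find the leading behaviour of their count for smooth regions of any shape in curved spacetime. Creases of the Cauchy horizon give a logarithmic excess, and focusing changes the coefficient, so the proposed law fails even for balls in Friedmann–Robertson–Walker spacetime. We then give a different count, defined by the order of the same causal set. Suitably normalised, it converges in mean square to the boundary area, in every dimension $d\ge3$ and with no symmetry or energy condition. It also measures the area of a black hole horizon, on null as well as spacelike hypersurfaces.

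## 1 Introduction

Gravitational entropy is measured by area, both for black holes and in the bounds on the entropy of matter [1, 2]. If spacetime is discrete, one would like this area to be the number of some identifiable constituents. The constant of proportionality fixes the discreteness scale, so it must not depend on the shape of the region or on the curvature.

Rideout and Zohren [3, 4] proposed counting the maximal elements of a causal set in the future domain of dependence of a spherically symmetric region. They derived an area law for flat balls and conjectured it in curved spacetime. For horizons, the link count of Dou and Sorkin [5] led to the horizon molecules of Barton et al. [6], whose mean number obeys an area law in curved spacetime. These molecules require a spacelike hypersurface and a marking of the elements on either side of the horizon. Machet and Wang [7] found that on a null hypersurface their coefficient depends on the curvature (see [8] for a review). The area of a joint between two null boundaries is also conjectured to appear, together with a bulk term, in the mean causal set action [9].

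Below we first determine what the maximal elements count in general, which settles the conjecture of [3, 4] in the negative (Theorems 1 and 2). Our main result, Theorem 3, replaces them by a set of elements that obeys a universal area law. This set is defined by the unmarked order alone, and the law holds for typical individual causal sets as well as in the mean. We then apply it to black holes. As in the works cited, the results are kinematical: the spacetime is given.

## 2 Causal set quantum gravity

A causal set is a locally finite partial order. We write $n^+(x)$ and $n^-(x)$ for the numbers of elements to the future and to the past of $x$. An element is maximal if $n^+(x)=0$.

A *sprinkling* of a spacetime region $D$ is a Poisson process of density $\rho=l^{-d}$ in $D$, ordered by the causal relation. The continuum limit is $l\to0$. We use two standard facts about Poisson processes [11].

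* *Mecke's formula.* The mean of a sum over ordered $j$-tuples of distinct elements is $\rho^j$ times the integral over $D^j$ of the mean summand, computed with those $j$ points added.
* *Chernoff's bound.* For $\delta\le1$, a Poisson variable of mean at most $Q$ differs from its mean by more than $\delta Q$ with probability at most $2e^{-\delta^2Q/3}$.

Let $(\mathcal M,g)$ be smooth and globally hyperbolic, of dimension $d\ge3$. Put $m=d-2$, and let $\omega_j$ be the volume of the unit ball in $\mathbb R^j$. Given a smooth spacelike Cauchy hypersurface $S$, write $\mathcal M=\mathbb R\times S$, with $S=\{t=0\}$, with $\partial_t$ timelike, and with the levels of $t$ spacelike and Cauchy [12].

Let $\Sigma\subset S$ be a compact region with smooth nonempty boundary $B$ of area $A$, and let $E=S\setminus\operatorname{int}\Sigma$. The region $D$ will be one of

$$
D^+=\{0<t<T\}\setminus J^+(E),\qquad D^\diamond=\{-T'<t<T\}\setminus\big(J^+(E)\cup J^-(E)\big),
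$$

where $T,T'\in(0,\infty]$. With infinite cutoffs these are the interiors of the future and the full domain of dependence of $\Sigma$. Both regions are causally convex. **We assume that $D$ has compact closure.** This is automatic for finite cutoffs, whose only purpose is to exclude singularities and infinity.

The volumes
$$V^\pm(x)=\operatorname{vol}(J^\pm(x)\cap D)$$
are continuous functions on $\mathcal M$ [10]. Throughout, $C$ denotes a constant independent of $l$ and of the points considered.

## 3 Volumes near the Cauchy horizon

Both counts depend on $V^+(x)$ for $x$ close to the Cauchy horizon $\partial J^+(E)\cap\{t>0\}$. The future of such a point in $D$ is a thin tube of macroscopic length. Thin causal intervals were studied in [15] and, perturbatively in the curvature, in [7]. We need the exact leading volume, up to and including caustics. We obtain it from Penrose's plane wave limit [14].

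**Generators.** Let $e_0$ be the future unit normal of $S$, and $e_1$ the inward unit normal of $B$ in $S$. For $y\in B$, let $\gamma_y$ be the null geodesic whose tangent $k$ is initially $e_0+e_1$. Let $c(y)$ be the last affine parameter for which it is outside $I^+(E)$ and has $t\le T$. The segments $\gamma_y([0,c(y)])$ are the generators.

A causal curve from $E$ to a point outside $I^+(E)$ must run along some $\gamma_y$, with no focal point of $B$ before its end. Also, $\partial J^+(E)$ is locally a Lipschitz graph over $S$. For both facts see [13, Chs. 10 and 14].

Move $z\in B$ a distance $u$ along the inward normal geodesic in $S$. From there follow the null direction $e_0+e_1$ for affine parameter $\mu$. Near any nonfocal segment of a generator, $(u,\mu,z)$ are coordinates, and the Gauss lemma gives

$$
g=2\,du\,d\mu+g_{uu}\,du^2+2g_{ui}\,du\,dz^i+h_{ij}\,dz^idz^j,\qquad g_{uu}=1,\ \ g_{ui}=0\ \text{ at }\mu=0. \tag{1}
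$$

Suppose a point $p$ of the generator $\gamma_y$ is not focal and lies on no other generator. By compactness of $B$, horizon points near $p$ lie on generators near $\gamma_y$. Hence the horizon coincides with $\{u=0\}$ near $p$. This applies at every parameter below $c(y)$, since a second generator would give a broken causal curve to the later points of $\gamma_y$. It also shows that a nonfocal endpoint with $t<T$ lies on a second generator.

Since $\nabla u=\partial_\mu$ is future null, $u$ does not increase along future causal curves. By (1), a causal velocity with bounded components satisfies $|\dot z|^2\le C|\dot u|$. Parametrising by $t$ and using the Cauchy–Schwarz inequality, we find that causal curves in the chart obey

$$
|\Delta z|^2\le C\,|\Delta u|\,|\Delta t|. \tag{2}
$$

Fix $y$ and write $h(\mu)=h(0,\mu,y)$, with the coordinates $z^i$ chosen so that $h(0)=1$. Define

$$
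a(y,\mu)=\sqrt{\det h(\mu)},\qquad G(\lambda,\mu)=\int_\lambda^\mu h^{-1},\qquad W(y,\lambda)=\int_\lambda^{c(y)}a\sqrt{\det G}\;d\mu .
$$

Let $F$ be the transverse Jacobi matrix of the generators in a parallel frame. Then $h=F^TF$, and $a=\det F$ is smooth up to the endpoint. The matrix $P(\mu)=F(\mu)G(\lambda,\mu)F(\lambda)^T$ solves the Jacobi equation with $P(\lambda)=0$ and $P'(\lambda)=1$. Therefore

$$
W(y,\lambda)=\int_\lambda^{c(y)}\left(\frac{a(y,\mu)}{a(y,\lambda)}\det P(\mu)\right)^{1/2}d\mu , \tag{3}
$$

which is finite and positive for $\lambda<c(y)$.

**Rescaling.** We use the following observation three times. Suppose rescaled metrics converge locally uniformly to
$$g_0=2\,dU\,d\mu+h_{ij}(\mu)\,dZ^idZ^j,$$
and base points converge to $(U,\mu,Z)=(1,\lambda,0)$. Suppose the causal curves under consideration stay in a fixed compact set. Then the indicator of the future of the base point converges almost everywhere to that of

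$$
\mu>\lambda,\qquad U<1-\tfrac12 Z^TG(\lambda,\mu)^{-1}Z. \tag{4}
$$

Indeed, every point of (4) is reached by a $g_0$-timelike curve with $h\,dZ/d\mu$ constant, and such curves survive small perturbations. For the converse, take $\delta>0$ and consider
$$\delta U-\mu\qquad\text{and}\qquad U+\tfrac12Z^T(G+\delta)^{-1}Z-\delta\mu .$$
Both functions have future-directed $g_0$-gradients of squared norm $-2\delta$. They therefore eventually decrease along future causal curves of the rescaled metrics. Letting $\delta\to0$, the first confines the curves to $\mu\ge\lambda-o(1)$, where the second is defined. The second then gives (4) up to a null set.

**Lemma 1.** *Put $\kappa=2^{d/2}\omega_m/d$. If $0\le\lambda<c(y)$ and $x\to\gamma_y(\lambda)$ in any manner within $D$, then*
$$V^+(x)/u(x)^{d/2}\to\kappa\,W(y,\lambda).$$

*Proof.* Write $\gamma=\gamma_y$, $c=c(y)$ and $\varepsilon=u(x)$. A limit point of the sets $J^+(x)\cap D$ lies in $J^+(\gamma(\lambda))\setminus I^+(E)$ and has $t\le T$. It therefore lies on $\gamma([\lambda,c])$, and by compactness these sets shrink to that segment.

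Fix $\lambda<\mu_0<\mu_1<c$, and split $J^+(x)\cap D$ at the time $t(\gamma(\mu_1))$. The earlier part lies in the chart (1), where it is cut out of $J^+(x)$ by $u>0$. Put $u=\varepsilon U$ and $z=z(x)+\sqrt\varepsilon Z$. Then $g/\varepsilon\to g_0$, and $Z$ is bounded by (2). By (4), the volume of this part divided by $\varepsilon^{d/2}$ tends to

$$
\int_\lambda^{\mu_1}d\mu\;a\sqrt{\det G}\int_0^1\omega_m\,[2(1-U)]^{m/2}\,dU=\kappa\int_\lambda^{\mu_1}a\sqrt{\det G}\,d\mu .
$$

Each point of the later part is reached from $x$ by a causal geodesic inside $D$. These geodesics converge to $\gamma$ in $C^1$, so we may normalise them by $\dot\mu=1$ at $x$. On the initial segment $\mu\le\mu_0$, the identity $\nabla^2u(\partial_\mu,\cdot)=0$ gives

$$
|\ddot u|\le C(\dot u^2+|\dot z|^2)\le C|\dot u|.
$$

Thus $|\dot u|$ varies by a bounded factor on this segment, while $u$ falls by at most $\varepsilon$. So the initial velocity has $|\dot u|\le C\varepsilon$ and $|\dot z|\le C\sqrt\varepsilon$. These velocities form a set of $(d-1)$-dimensional measure $O(\varepsilon^{d/2})$.

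The affine parameters of the points in the later part lie in an interval of length $c-\mu_1+o(1)$. Since $\exp_x$ has bounded Jacobian, that part has volume at most $C\varepsilon^{d/2}(c-\mu_1+o(1))$, with $C$ independent of $\mu_1$. Now let $\mu_1\to c$. ∎

We also need control near the ends of the generators. For the rest of this section and for Section 4, take $D=D^+$ and $T=\infty$. Let $x(y,\lambda,\varepsilon)$ be the point obtained from $\gamma_y(\lambda)$ by lowering $t$ by $\varepsilon/|g(k,\partial_t)|$. In the chart (1) it has $u=\varepsilon+O(\varepsilon^2)$. Put $s=c(y)-\lambda$.

**Lemma 2.** *Let $x=x(y,\lambda,\varepsilon)\in D^+$.*

*(a) Uniformly, $V^+(x)\ge C^{-1}[\varepsilon(s+\varepsilon)]^{d/2}$.*

*(b) For fixed $y$ with $a(y,c(y))>0$, we have $V^+(x)/(\varepsilon s)^{d/2}\to2\kappa/d$ as $s\to0$ and $\varepsilon/s\to0$.*

*Proof.* (a) For $0\le s'\le s$, the interval $I^+(x)\cap I^-(\gamma_y(\lambda+s'))$ lies in $D^+$. Fix a small $\delta>0$. If $\varepsilon>\delta^2s$, the choice $s'=0$ gives volume at least $C^{-1}\varepsilon^d$, which suffices.

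Otherwise take $s'=\delta s$ and use null Fermi coordinates along $\gamma_y$, which are regular at focal points. Uniformly in $y$,
$$g=2\,d\hat u\,d\mu+d\hat z^2+O(\hat u^2+|\hat z|^2).$$
The point $x$ has $\hat u=\varepsilon+O(\varepsilon^2)$ and $\mu-\lambda,\ \hat z=O(\varepsilon)$. Consider the box

$$
|\mu-\lambda-s'/2|<s'/6,\qquad|\hat u-\varepsilon/2|<\varepsilon/6,\qquad|\hat z|^2<\varepsilon s'/9 .
$$

Straight coordinate segments from $x$ to the box, and from the box to $\gamma_y(\lambda+s')$, have flat squared length at most $-\varepsilon s'(1/9-O(\sqrt\delta))$. The curvature correction to the squared norm of their tangents is $O(\varepsilon s'^3)$. For small fixed $\delta$ they are therefore timelike, and the box lies in the interval. Its volume is at least $C^{-1}(\varepsilon s)^{d/2}$.

(b) The chart (1) extends past the endpoint $p=\gamma(c)$. Consider points $x'=\gamma(c+\tau s)+o(s)$ with $u(x')>0$ and $\tau\ne0$ fixed. We claim that eventually $x'\in D^+$ if and only if $\tau<0$.

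A second generator ends at $p$. The future light cone of a slightly earlier point on it is smooth near $p$, and $\gamma$ crosses this cone transversally. So $x'\in J^+(E)$ if $\tau>0$.

Now let $\tau<0$, and suppose $x'\in J^+(E)$ along a sequence. The horizon point $x''$ at or below $x'$ on its $t$-line tends to $p$ and has $u>0$. Along a subsequence, its generator therefore tends to a generator other than $\gamma$. Let $p'$ precede $x''$ on its generator by a small fixed affine distance. Then $x'\in J^+(p')$. Near $p$, the cones of the points $p'$ are uniformly smooth and uniformly transverse to $k$. Since $p=x'+|\tau|s\,k+o(s)$, we get $p\in I^+(p')\subset I^+(E)$. This contradiction proves the claim.

By (2), a causal curve from $x$ in $D^+$ stays within $o(s)$ of $\gamma$ for times $O(s)$. By the claim it cannot reach $\mu=c+s$. Now put
$$u=\varepsilon U,\qquad\mu=\lambda+s\hat\mu,\qquad z=z(x)+\sqrt{\varepsilon s}\,Z.$$
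Then $g/(\varepsilon s)$ tends to the flat metric with constant $h=h(c)$, and $D^+$ tends to $\{U>0,\ \hat\mu<1\}$. By (4), the rescaled volume tends to $\kappa\int_0^1\hat\mu^{m/2}d\hat\mu=2\kappa/d$. ∎

## 4 The spherical entropy bound

Susskind's bound [2] limits the entropy of a spherically symmetric region to a quarter of its boundary area in Planck units. Rideout and Zohren identified this maximum with the number $n$ of maximal elements in $D^+$, whose mean is

$$
\langle n\rangle=\rho\int_{D^+}e^{-\rho V^+(x)}\,dV_x .
$$

Their claim is that $l^m\langle n\rangle\to b_0A$ for all spherically symmetric regions, where $b_0$ is the value for a flat ball. In four dimensions they found $b_0=\sqrt6/4$. In [4] they also reported indications that the claim holds in Friedmann–Robertson–Walker spacetime.

The general answer depends on the area that the generators still carry when they end,
$$A'=\int_Ba(y,c(y))\,dA_y .$$
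It is positive when a set of generators of positive measure ends on creases, that is, by meeting other generators before reaching a focal point.

**Theorem 1.** *Put $K=\Gamma(1+2/d)\,\kappa^{-2/d}$. For any $\Sigma$ as in Section 2,*

$$
l^m\langle n\rangle=\big[(d/2)^{2/d}KA'+o(1)\big]\log(1/l). \tag{5}
$$

*If $A'=0$, then*

$$
l^m\langle n\rangle\to K\int_BdA_y\int_0^{c(y)}a(y,\lambda)\,W(y,\lambda)^{-2/d}\,d\lambda<\infty. \tag{6}
$$

*Proof.* The function $c$ is upper semicontinuous, so its graph has measure zero. The endpoints of the generators therefore project to a null set of $S$. Hence almost every point of $D^+$ is uniquely of the form $x(y,\lambda,\varepsilon)$ with $\lambda<c(y)$.

By (1), $dV=j\,a\,dA\,d\lambda\,d\varepsilon$, where $j$ is the ratio of the volume densities of $\mathbb R\times S$ at $x$ and at $\gamma_y(\lambda)$. This ratio is bounded, and it tends uniformly to $1$ as $\varepsilon\to0$. Thus

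$$
l^m\langle n\rangle=\int_BdA\int_0^{c(y)}a\,f\,ds,\qquad f(y,s)=l^{-2}\int j\,e^{-\rho V^+}d\varepsilon ,
$$

where the last integral runs over those $\varepsilon>0$ for which $t(x)>0$. Lemma 2(a) gives

$$
f\le C\min(1/s,\,1/l). \tag{7}
$$

It also justifies dominated convergence in both substitutions below.

For fixed $(y,s)$, substitute $\varepsilon=l^2w$. Lemma 1 gives
$$f\to\int_0^\infty e^{-\kappa Ww^{d/2}}dw=KW^{-2/d}.$$
If $a(y,c(y))=0$, then $a\le Cs$, so $af\le C$ by (7). When $A'=0$ this holds for almost every $y$, and (6) follows by dominated convergence.

If $a(y,c(y))>0$, substitute $\varepsilon=l^2w/s$ instead. Lemma 2(b) gives $sf\to(d/2)^{2/d}K$ as $s\to0$ and $s/l\to\infty$. By (7), the ranges $s<Ml$ and $s>1/M$ contribute $O(\log M)$ for large fixed $M$. Letting $l\to0$ and then $M\to\infty$, we obtain

$$
\frac1{\log(1/l)}\int_0^{c(y)}af\,ds\to(d/2)^{2/d}K\,a(y,c(y)).
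$$

This also holds when $a(y,c(y))=0$, because then $af\le C$. By (7) the left side is bounded uniformly in $y$, so integration over $B$ gives (5). ∎

In four dimensions $\kappa=\pi$ and $K=1/2$. For $A'>0$ this gives
$$\langle n\rangle\sim\frac{A'}{\sqrt2\,l^2}\log\frac1l .$$
For example, a flat spherical shell with radii $R_1<R_2$ has $A'=2\pi(R_1+R_2)^2$. Every oblate spheroid also has $A'>0$, since the generators from near its poles meet above the equatorial plane before they focus. An arbitrarily small deformation of a flat ball thus destroys the area law.

Even without creases, the flat ball is an extreme case. Put $\zeta=\Gamma(d/2)^2/\Gamma(d)$. For a flat ball (3) gives $W=\zeta s^{d/2}$, so that
$$b_0=K\zeta^{-2/d}/m .$$
For $d=4$ this reproduces $\sqrt6/4$.

**Theorem 2.** *If $\mathrm{Ric}(k,k)\ge0$ on the generators, then*
$$\lim_{l\to0}\,l^m\langle n\rangle\ \ge\ b_0A ,$$
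*where the limit may be infinite. Equality holds if and only if $A'=0$ and both the shear and $\mathrm{Ric}(k,k)$ vanish along almost every generator.*

*Proof.* By (5) we may assume $A'=0$. Fix $y$ with $a(y,c(y))=0$, and put $R=a^{1/m}$. The Raychaudhuri equation reads
$$mR''=-\big(\mathrm{Ric}(k,k)+|\mathrm{shear}|^2\big)R,$$
so $R$ is concave. For the same reason $(\det P)^{1/m}$ is concave, which gives $\det P(\mu)\le(\mu-\lambda)^m$.

Where $R'(\lambda)<0$, put $s_*=-R(\lambda)/R'(\lambda)$. Concavity gives $R(\mu)/R(\lambda)\le1-(\mu-\lambda)/s_*$ and $c-\lambda\le s_*$. By (3),

$$
W\le\int_0^{s_*}\big[\tau(1-\tau/s_*)\big]^{m/2}d\tau=\zeta s_*^{d/2}.
$$

Since $a/s_*=-a'/m$, this says that $KaW^{-2/d}\ge-b_0a'$. Where $R'\ge0$, the same inequality is trivial and strict. Integrating it and using (6) proves the bound.

Equality forces $R$ to be linear, so the shear and $\mathrm{Ric}(k,k)$ vanish. Conversely, these conditions give $h=(1-\lambda/c)^2$, and then $W=\zeta s^{d/2}$ and equality holds. ∎

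The claim is therefore true for balls in Minkowski or de Sitter spacetime whose $D^+$ has compact closure. It fails for every such ball in a Friedmann–Robertson–Walker spacetime in which energy density plus pressure is positive.

For an explicit case, take a ball of radius $\chi<\pi$ in the four-dimensional Einstein static universe of unit radius. Here $a=\sin^2s/\sin^2\chi$ and $P=\sin(\mu-\lambda)$, so $W=(1-s\cot s)/2$. Thus

$$
\lim_{l\to0}\frac{l^2\langle n\rangle}{b_0A}=\frac{2}{\sqrt3\,\sin^2\chi}\int_0^\chi\frac{\sin^2s\;ds}{\sqrt{1-s\cot s}}=1+\frac{3}{20}\chi^2+O(\chi^4).
$$

The ratio diverges as $\chi\to\pi$. No choice of the discreteness scale can restore the claim.

## 5 The area law for arbitrary regions

Maximal elements are spread along the whole Cauchy horizon, and their number records its geometry. To measure $B$ alone we must select elements near $B$. We do this with a discrete form of Geroch's time function $\log(V^-/V^+)$ [10], whose level sets all end on $B$. The distant geometry enters this function through $W$. Near $B$, however, a change in $W$ only boosts the level sets, and a sprinkling is insensitive to boosts.

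Fix any $q>1$, for instance $q=2$. Call an element *balanced* if

$$
q^{-1}n^+(x)\le n^-(x)\le q\,n^+(x).
$$

Let $N_q$ be **the number of balanced elements that are both maximal and minimal among the balanced elements**. This definition uses only the order. It does not refer to the embedding, the density or the dimension.

To state the coefficient, put $\sigma=1$ for $D^\diamond$ and $\sigma=2$ for $D^+$. For $\alpha,\beta>0$ define

$$
\psi_\beta(\eta)=\frac{\omega_m}{2}\iint\big[(1-U)(Y-1)\big]_+^{m/2}\,dU\,dY,\qquad
b(\alpha,\beta)=\frac{\Gamma(1+2/d)}{1+\sigma}\int_{-\alpha}^{\alpha}\psi_\beta(\eta)^{-2/d}\,d\eta . \tag{8}
$$

The first integral runs over $U,Y>0$ with $|\eta+\frac12\log(Y^\sigma/U)|\le\beta$. Its integrand has bounded support there, and both functions are positive and continuous. Finally let

$$b_\sigma(q)=b(\eta_0,\eta_0),\qquad\eta_0=\tfrac1d\log q .$$

For $\sigma=1$ and $|\eta|\le\beta$, the function $\psi_\beta$ is the total volume of two right cones:
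$$\psi_\beta(\eta)=\frac{\omega_{d-1}}{d}\big[\sinh^d(\beta-\eta)+\sinh^d(\beta+\eta)\big].$$

**Theorem 3.** *For any spacetime and any region $\Sigma$ as in Section 2, a sprinkling of $D=D^+$ or $D=D^\diamond$ satisfies*

$$
\Big\langle\big(l^{\,d-2}N_q-b_\sigma(q)\,A\big)^2\Big\rangle\to0\qquad(l\to0).
$$

*The constant $b_\sigma(q)$ is independent of the metric, the region and the cutoffs.*

In particular, take the causal set in $D^+$ used by Rideout and Zohren. The single choice $l^{d-2}=4b_2(q)\,l_P^{d-2}$, with $l_P$ the Planck length, then gives $N_q\sim A/(4l_P^{d-2})$ for all these geometries.

*Proof.* We first treat a count in which volumes replace $n^\pm$, and then compare it with $N_q$.

*Step 1: the time function near $B$.* For $D^\diamond$, let $v$ be the time-reversed counterpart of $u$. For $D^+$, let $v=2\mu$. In either case, near $B$ we have $D=\{u>0,\ v>0\}$ and $dV=(\frac12+o(1))\,du\,dv\,dA$. Uniformly as $x\to B$ in $D$,

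$$
V^+=(w_+(z)+o(1))\,u^{d/2},\qquad V^-=(w_-(z)+o(1))\,v^{\sigma d/2}, \tag{9}
$$

with $w_\pm$ positive and continuous. For a null boundary this is Lemma 1 with $\lambda=0$, or its time reverse. Uniformity and continuity follow because $B$ is compact and the lemma allows any manner of approach. For the spacelike boundary of $D^+$, the past of $x$ is a small cone of volume $(\omega_{d-1}/d+o(1))\mu^d$.

Put $\eta=\frac1d\log(V^-/V^+)$ and $\Lambda_\alpha=\{x\in D:|\eta(x)|\le\alpha\}$. By (9),

$$
\eta=\tfrac12\log(v^\sigma/u)+\eta_B(z)+o(1),\qquad \eta_B=\tfrac1d\log(w_-/w_+). \tag{10}
$$

At each point of $\partial D\setminus B$, exactly one of $V^\pm$ vanishes. This has three consequences:

* The closure of $\Lambda_\alpha$ is a compact subset of $D\cup B$.
* Outside any neighbourhood of $B$, $\max(V^+,V^-)$ has a positive lower bound on $D$.
* Along each $t$-line in $D$, $\eta$ runs from $-\infty$ to $\infty$.

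*Step 2: the excluded volume.* Let $\mathcal R_\beta(x)$ be the part of $\Lambda_\beta$ causally related to $x$. Every $x\in D$ is timelike related to a point with $|\eta|<\beta$. Hence $\operatorname{vol}\mathcal R_\beta$ has a positive lower bound on compact subsets of $D$. We show that, uniformly as $x\to B$ in $\Lambda_\alpha$,

$$
\operatorname{vol}\mathcal R_\beta(x)=r^d\big(\psi_\beta(\eta(x))+o(1)\big),\qquad r=\sqrt{uv}. \tag{11}
$$

It suffices to treat sequences along which $x$ and $\eta(x)$ converge. Primes denote the coordinates of a point $x'\in\mathcal R_\beta(x)$.

One of $V^\pm(x')$ is at most the corresponding $V^\pm(x)$. Since $\eta$ is bounded at both points, both volumes are $O(V^+(x))$. So $x'$ is near $B$, and (9) gives $u'=O(u)$ and $v'=O(v)$. By (10), $u$ is comparable to $v^\sigma$, and in particular $u=O(v)$. Hence $t'-t=O(v)$, and (2) gives $z'-z=O(r)$. In particular $\mathcal R_\beta(x)$ shrinks to the limit of $x$.

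Put $\tilde v=2\mu+u$. For $\sigma=1$ we have $d\tilde v=dv$ on $B$, and for $\sigma=2$ we have $\tilde v=v+u$. In both cases $\tilde v'-v'=o(v)$ on the region just found. Now rescale by

$$u'=uU,\qquad\tilde v'=vY,\qquad z'=z+rZ.$$

In these variables $\mathcal R_\beta(x)$ is bounded, as are the causal curves joining it to $x$, and $x\to(1,1,0)$. The metric (1) reads

$$
g=du\,d\tilde v+(g_{uu}-1)\,du^2+2g_{ui}\,du\,dz^i+h_{ij}\,dz^idz^j .
$$

The coefficients $g_{uu}-1$ and $g_{ui}$ vanish on $B$, and $u/v$ is bounded. Therefore $g/r^2\to dU\,dY+dZ^2$.

By (4) and its time reverse, causal relation to $x$ becomes the condition $|Z|^2<(1-U)(Y-1)$. The region $D$ becomes $\{U,Y>0\}$. By (10),
$$\eta(x')-\eta(x)\to\tfrac12\log(Y^\sigma/U),$$
so the nonlocal term $\eta_B$ has cancelled. The limiting volume element is $\frac12\,dU\,dY\,dZ$, and integrating over $Z$ gives (11).

*Step 3: mean and variance.* Let $N(\alpha,\beta)$ be the number of elements of $\Lambda_\alpha$ related to no other element of $\Lambda_\beta$. By Mecke's formula,

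$$
\langle N(\alpha,\beta)\rangle=\rho\int_{\Lambda_\alpha}e^{-\rho\operatorname{vol}\mathcal R_\beta(x)}\,dV_x .
$$

Points outside a neighbourhood of $B$ contribute an exponentially small amount. Near $B$, use the variables $r$, $z$ and $\phi=\frac12\log(v^\sigma/u)+\eta_B(z)$. At fixed $z$,
$$\tfrac12\,du\,dv=\tfrac{2}{1+\sigma}\,r\,dr\,d\phi .$$
Put $r=l\hat r$. By (10) the range of $\phi$ is bounded, and by (11) the exponential is at most $e^{-\hat r^d/C}$. Dominated convergence gives

$$
l^m\langle N(\alpha,\beta)\rangle\to\frac{2A}{1+\sigma}\int_{-\alpha}^\alpha d\phi\int_0^\infty\hat r\,e^{-\hat r^d\psi_\beta(\phi)}\,d\hat r=b(\alpha,\beta)A .
$$

For $N=N(\alpha,\beta)$, Mecke's formula also gives

$$
\langle N(N-1)\rangle\le\rho^2\iint_{\Lambda_\alpha\times\Lambda_\alpha}e^{-\rho\operatorname{vol}(\mathcal R_\beta(x)\cup\mathcal R_\beta(x'))}\,dV_x\,dV_{x'} .
$$

The volume of the union is at least half the sum of the two volumes, so dominated convergence applies again. For $z\ne z'$ the two sets are eventually disjoint, and the integrand factorises. Hence $\limsup l^{2m}\langle N^2\rangle\le b(\alpha,\beta)^2A^2$, and

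$$
l^mN(\alpha,\beta)\to b(\alpha,\beta)A\quad\text{in mean square.} \tag{12}
$$

*Step 4: from volumes to numbers.* Put $Q(x)=\rho\max(V^+(x),V^-(x))$ and $Q_0=\rho^{1/4}$. For $\delta\le\frac12$, let $\mathcal G$ be the event that every element satisfies

$$
|n^\pm(x)-\rho V^\pm(x)|\le\delta\max(Q(x),Q_0).
$$

By Mecke's formula and Chernoff's bound, $\mathcal G$ fails with probability at most $4\rho\operatorname{vol}(D)\,e^{-\delta^2Q_0/3}$.

Fix $0<\theta<\eta_0$, and take $\delta$ small enough in terms of $\theta$ and $q$. On $\mathcal G$, every element with $Q(x)\ge Q_0$ then obeys

$$
x\in\Lambda_{\eta_0-\theta}\ \Longrightarrow\ x\text{ is balanced}\ \Longrightarrow\ x\in\Lambda_{\eta_0+\theta}. \tag{13}
$$

It remains to control the elements with $Q<Q_0$. On $\mathcal G$ such an element has $n^\pm\le2Q_0$. Let $x$ be a balanced element related to it. By transitivity one of $n^\pm(x)$ is at most $2Q_0$, so both are at most $2qQ_0$. It follows that $Q(x)\le4qQ_0$.

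Consequently, if $x$ is balanced and $Q(x)>4qQ_0$, then (13) applies to $x$ and to every element related to it. Let $X$ be the number of elements with $Q\le4qQ_0$. On $\mathcal G$ we obtain

$$
N(\eta_0-\theta,\eta_0+\theta)-X\ \le\ N_q\ \le\ N(\eta_0+\theta,\eta_0-\theta)+X. \tag{14}
$$

By Step 1, the elements counted by $X$ have $u=O((Q_0/\rho)^{2/d})$ and $v=O((Q_0/\rho)^{1/d})$. So $X$ is a Poisson variable of mean $O(\rho\,l^{9/4})=O(l^{-m+1/4})$, and $l^mX\to0$ in mean square.

Outside $\mathcal G$, bound $N_q$ by the total number of elements. By the Cauchy–Schwarz inequality, this event contributes less than any power of $l$ to the mean square. Now combine (12) and (14), and let $\theta\to0$ using the continuity of $b$. ∎

## 6 Black hole entropy

Dou and Sorkin [5] evaluated the entropy of a horizon $H$ on an ingoing null hypersurface $L$. Their link count is finite in the dimensionally reduced Schwarzschild geometry but diverges in four dimensions [4, 8]. The molecules of [6] avoid the divergence by giving up null hypersurfaces, and Machet and Wang [7] left open how to modify them to cover both cases. The count $N_q$ covers both.

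Let the exterior of the black hole be the chronological past of a family of future-inextendible timelike curves. Suppose the black hole meets $S$ in a compact region $\Sigma$ with smooth boundary $B=H\cap S$. A point before $S$ lies in the exterior exactly when it lies in $I^-(S\setminus\Sigma)$. So the interior of the hole before $S$ is the time reverse of $D^+$. The interior before the ingoing null hypersurface $L$ through $B$ is $D^\diamond$. As in Section 2, we impose cutoffs if they are needed for compactness.

**Corollary.** *In mean square, $l^{d-2}N_q$ tends to $b_2(q)A$ for the interior before $S$, and to $b_1(q)A$ for the interior before $L$. Moreover, there are $q,q'>1$ and real $\xi,\xi'$, depending only on $d$, such that in both cases*
$$l^{d-2}\big(\xi N_q+\xi'N_{q'}\big)\to A .$$

*Proof.* The first statement is Theorem 3, since $N_q$ is invariant under reversal of the order. For the second it suffices to show that $b_2/b_1$ is not constant, because $\xi,\xi'$ can then be found from a nonsingular $2\times2$ linear system.

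Let $\eta_0\to\infty$. For $\sigma=1$ we have $\psi_{\eta_0}(\eta)\ge C^{-1}\sinh^d(\eta_0+|\eta|)$, so $b_1=O(e^{-2\eta_0})$. For $\sigma=2$, the integrand in (8) is supported in
$$\{U<1<Y\le e^{\eta_0-\eta}\}\ \cup\ \{Y<1<U\le e^{2(\eta_0+\eta)}\}.$$
Hence $\psi_{\eta_0}(\eta)\le C\big(e^{d(\eta_0-\eta)/2}+e^{d(\eta_0+\eta)}\big)$. Integrating over $|\eta+\eta_0/3|\le1$ gives $b_2\ge C^{-1}e^{-4\eta_0/3}$. So $b_2/b_1\to\infty$. ∎

No stationarity or field equation is assumed, and both $H$ and $L$ may have caustics away from $B$.

For a four-dimensional Schwarzschild black hole formed by collapse, the future cutoff can be removed. Assume that $L$ is spherical, that a band of advanced time about it lies in the vacuum region, and that the interior before $L$ has finite volume. With $u$ equal to minus the advanced time and $r_s$ the Schwarzschild radius,

$$g=-2\,du\,dr+(r_s/r-1)\,du^2+r^2d\Omega^2 .$$

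Inside the hole, $r$ decreases along causal curves, and $r^2\dot\Omega^2\le2|\dot u||\dot r|$. Consider such a curve starting an advanced time $\varepsilon$ before $L$. If it reaches radius $r$ without crossing $L$, the Cauchy–Schwarz inequality shows that it has turned through an angle at most $\sqrt{2\varepsilon/r}$. The part of $J^+(x)\cap D$ with $r<r_1$ therefore has volume at most $\pi\varepsilon^2r_1^2$. This replaces the estimate of the later part in Lemma 1, and (9) follows.

Finite volume also gives $V^+\to0$ as $t\to\infty$. Meanwhile $V^-$ is bounded below on $D\cap\{t\ge1\}$ by its positive minimum on the compact set $\overline D\cap\{t=1\}$. So the three consequences in Step 1 persist, and the rest of the proof is unchanged. In the full four-dimensional geometry, on the null hypersurface used by Dou and Sorkin, we obtain

$$l^2N_q\to b_1(q)\,4\pi r_s^2\qquad\text{in mean square.}$$

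## References

[1] R. Bousso, *The holographic principle*, Rev. Mod. Phys. 74 (2002) 825.

[2] L. Susskind, *The world as a hologram*, J. Math. Phys. 36 (1995) 6377.

[3] D. Rideout and S. Zohren, *Evidence for an entropy bound from fundamentally discrete gravity*, arXiv:gr-qc/0606065.

[4] D. Rideout and S. Zohren, *Counting entropy in causal set quantum gravity*, Eleventh Marcel Grossmann Meeting (2006), IMPERIAL-TP-06-SZ-06.

[5] D. Dou and R. D. Sorkin, *Black hole entropy as causal links*, Found. Phys. 33 (2003) 279.

[6] C. Barton, A. Counsell, F. Dowker, D. S. W. Gould, I. Jubb and G. Taylor, *Horizon molecules in causal set theory*, arXiv:1909.08620.

[7] L. Machet and J. Wang, *On the horizon entropy of a causal set*, arXiv:2012.06212.

[8] D. Dou, *On horizon molecules and entropy in causal sets*, arXiv:2307.04150.

[9] F. Dowker, *Boundary contributions in the causal set action*, arXiv:2007.13206.

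[10] R. Geroch, *Domain of dependence*, J. Math. Phys. 11 (1970) 437.

[11] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017); M. Penrose, *Random Geometric Graphs*, Oxford University Press (2003), Ch. 1.

[12] A. N. Bernal and M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. 77 (2006) 183.

[13] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press (1983).

[14] R. Penrose, *Any space-time has a plane wave as a limit*, in Differential Geometry and Relativity, Reidel (1976) 271.

[15] A. Belenchia, D. M. T. Benincasa and F. Dowker, *The continuum limit of a 4-dimensional causal set scalar d'Alembertian*, arXiv:1510.04656.
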